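\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\static}{\mathrm{static}}
\newcommand{\merge}{\mathrm{merge}}

\title{Dynamic Binary Search Trees: Short Proofs of Lower Bounds\\ for the Greedy-Future Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy Future ($GF$) is a leading candidate for a binary search tree algorithm whose cost is always within a constant factor of the offline optimum ($OPT$). Sadeh and Kaplan proved that this factor cannot be smaller than $2$, and that on $m$ queries to $n$ keys $GF$ can pay $\Omega(m \log\log n)$ more than $OPT$. We derive both results from one elementary lemma about interleaving three sequences. The shorter argument also raises the additive gap to $\Omega(m \log n)$, which is the largest possible order. For this, $GF$ need only be compared with a static balanced tree, and the gap comes from the inequality $\frac53 > \log_2 3$. The proofs are self-contained and hold for every initial tree and every way of breaking ties.
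\end{abstract}

\section{Introduction}

A binary search tree (BST) answers a query by walking from its root to the requested key, and pays for each node it visits. If the tree must stay fixed, a balanced tree on $n$ keys pays $O(\log n)$ per query, and the best tree for a given sequence can be found by dynamic programming~\cite{Knuth}.

Much less is known when the tree may be changed by rotations between queries. Sleator and Tarjan~\cite{Splay} conjectured that their splay tree is \emph{dynamically optimal}, that is, within a constant factor of the best offline algorithm, $OPT$, on every sequence. No online BST is known to have this property. Tango trees~\cite{Tango} were the first to come within a factor of $O(\log\log n)$.

The other main candidate is \emph{Greedy Future} ($GF$), due to Lucas~\cite{Lucas} and Munro~\cite{Munro}. It rearranges each search path so that the nodes needed soonest are on top. Demaine et al.~\cite{Geometry} gave it an equivalent geometric form and showed that it can be simulated online with constant overhead. Fox~\cite{Fox} proved that its amortized cost per query is $O(\log n)$. Recently, Guo et al.~\cite{Guo} bounded its competitive ratio by $2^{O(\sqrt{\log\log n})}$, and Lewenstein~\cite{LewUpper} improved this to $O(\log\log n)$.

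As for lower bounds, Demaine et al.\ showed that the ratio is at least $\frac43$, and conjectured that on $m$ queries $GF$ exceeds $OPT$ by only $O(m)$. Sadeh and Kaplan~\cite[Theorems 4 and 5]{SK} raised the ratio to $2$ and refuted the conjecture with a gap of $\Omega(m\log\log n)$. They study \emph{stable} sequences, on which $GF$ keeps a fixed tree. They then compute what is saved by promoting leaves in a two-parameter family of recursive trees, and give a separate procedure that forces $GF$ into a prescribed tree. Lewenstein~\cite{LewLower} has since raised the ratio to $\frac94$. He analyzes a back-and-forth sweep in the geometric model against a dynamic opponent, which already gives ratios tending to $2$, and then substitutes the sweep into itself. These sequences cost $GF$ only $O(1)$ per query, and to our knowledge $\Omega(m\log\log n)$ has remained the best additive bound.

\medskip
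\noindent\textbf{Our Contributions:}
\begin{enumerate}
\item We prove that if three sequences over disjoint ranges are suitably interleaved, then $GF$ pays for each of them separately, and pays $5$ more for every three queries (Lemma~\ref{lem:merge}). This is the only fact about $GF$ needed for the two constructions below.

\item Taking the middle sequence to be constant gives the lower bound of $2$ on the competitive ratio (Theorem~\ref{thm:mult}).

\item Taking three copies of one sequence gives an additive gap of $\Omega(m\log n)$, for every $n\ge3$ and every $m\ge8n$ (Theorem~\ref{thm:add}). This strengthens the bound of~\cite{SK}, and by~\cite{Fox} its order cannot be improved.
\end{enumerate}

Several ingredients come from~\cite{SK}: the cyclic pattern in the lemma is their \emph{weakly-stable} access pattern, they too repeat a query to bring a key to the root, and the sequences and static trees in Theorem~\ref{thm:mult} are essentially theirs. That $GF$ acts independently inside separated ranges is used both in~\cite{SK} and in~\cite[Lemma 5.1]{LewLower}. The sequences in Theorem~\ref{thm:add} are a ternary analogue of Munro's bit-reversal example~\cite{Munro}; see also~\cite{Fox}.

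Two observations make the proofs short. First, we bound the cost of $GF$ from \emph{all} initial trees at once. This bound passes through an induction, so we never have to determine the tree of $GF$ below its top two nodes, or to enforce a tree. Second, a three-way branching costs $GF$ $\frac53$ per query but costs a balanced tree only $\log_2 3\approx1.585$. This replaces the two-parameter trees and the whole analysis of promotions. We do not reprove the bound of $\frac94$, nor the results of~\cite{SK,LewLower} on subsequences and reversal.

\section{Model}

We use the model of~\cite{SK}. We write $\lg$ for $\log_2$, $[n]$ for $\{1,\dots,n\}$, $|X|$ for the length of a sequence $X$, and $\circ$ for concatenation. The sequence $X+k$ is obtained by adding $k$ to every query of $X$.

\begin{definition}[Cost]
An algorithm $\mathcal A$ starts with a BST $T_0$ on $[n]$ and serves $X=[x_1,\dots,x_m]$ in order. At time $t$ it searches for $x_t$ from the root and may then perform rotations. It pays $1$ for each node that lies on the search path or in the smallest subtree spanning the rotated edges. Its total payment is $\cost(\mathcal A,X,T_0)$, and $OPT$ is an algorithm that minimizes this total. We write $\static(X,S)$ for the cost of serving $X$ on a BST $S$ without rotations.
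\end{definition}

Every step costs between $1$ and $n$, and in its first step an algorithm can rotate $T_0$ into any other BST. Hence, for every BST $S$ on $[n]$,
\begin{equation}\label{eq:opt}
m\;\le\;\cost(OPT,X,T_0)\;\le\;n+\static(X,S).
\end{equation}

\begin{definition}[Competitiveness]
An algorithm $\mathcal A$ is \emph{$(c,d)$-competitive} if $\cost(\mathcal A,X,T_0)\le c\cdot\cost(OPT,X,T_0)+d$ for all $X$ and $T_0$. The additive term $d$ may depend on $n$ and $m$.
\end{definition}

\begin{algorithm}[Greedy Future]
After searching for $x_t$, let $v_1<\dots<v_k$ be the nodes of the search path, and put $v_0=-\infty$ and $v_{k+1}=+\infty$. The \emph{window} of $v_i$ is the open interval $(v_{i-1},v_{i+1})$. The \emph{priority} of $v_i$ is the first time after $t$ at which a query falls in its window, or $\infty$ if there is no such time. Rearrange $v_1,\dots,v_k$ into a BST in which no node has a larger priority than its children, breaking ties arbitrarily. Reattach the subtrees that hung off the path, unchanged. The step costs $k$.
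\end{algorithm}

A node of the path lies in its own window and in no other. In particular, if the next query is to a node of the current path, then that node becomes the root.

\section{Interleaved Sequences and Lower Bounds}

We prove the following two theorems. In each, one sequence works for every initial tree $T_0$ and every way of breaking ties in $GF$.

\begin{theorem}\label{thm:mult}
For every $\epsilon>0$ there are an $n$ and arbitrarily long sequences $X$ over $[n]$ such that
\[
\cost(GF,X,T_0)\ge(2-\epsilon)\cdot\cost(OPT,X,T_0).
\]
Consequently, if $GF$ is $(c,d)$-competitive with $d=o(m)$, then $c\ge2$.
\end{theorem}

\begin{theorem}\label{thm:add}
There is a constant $\gamma>0$ such that for every $n\ge3$ and every $m\ge8n$, some $X\in[n]^m$ satisfies
\[
\cost(GF,X,T_0)\ge\cost(OPT,X,T_0)+\gamma\cdot m\lg n.
\]
\end{theorem}

The additive theorem of~\cite{SK} asserts a gap of $\Omega(m\lg\lg n)$ for all $n\ge2$, with $m=n^{\Theta(\lg\lg n/\lg\lg\lg n)}$, or $m=\Theta(n)$ for bounded $n$. It is trivial for $n=2$, where $\lg\lg n=0$. For $n\ge3$ it follows from Theorem~\ref{thm:add}, which lets us choose the length.

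\subsection{Interleaving Three Sequences for \emph{GF}}

For a sequence $X$ of integers, let $g(X)$ be the least cost that $GF$ can have on $X$. The minimum is over all ways of breaking ties and over all initial BSTs with integer keys that contain the keys of $X$, and possibly others. Clearly $g(X)\ge|X|$ and $g(X+k)=g(X)$.

\begin{definition}[Merge]
Two integers $u<v$, the \emph{separators}, determine three \emph{ranges} $I_A=(-\infty,u)$, $I_B=(u,v)$ and $I_C=(v,\infty)$. Let $A=[a_1,\dots,a_\ell]$, $B=[b_1,\dots,b_\ell]$ and $C=[c_1,\dots,c_\ell]$ be sequences in $I_A$, $I_B$ and $I_C$, respectively. Define
\[
\merge(A,B,C)=[u,u,v,u,v]\circ[a_1,c_1,b_1]\circ\dots\circ[a_\ell,c_\ell,b_\ell].
\]
We call the first five queries the \emph{prefix} and each of the following triples a \emph{round}.
\end{definition}

\begin{lemma}\label{lem:merge}
$g(\merge(A,B,C))\ge5\ell+g(A)+g(B)+g(C)$.
\end{lemma}

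\begin{proof}
Fix any run of $GF$ on the merged sequence. Call a tree \emph{split} if one separator is the root and the other is its child. The remaining nodes of a split tree form three subtrees, one for each range.

\smallskip
\emph{The prefix splits the tree.} The first query makes $u$ the root, and the second changes nothing. The path of the third query therefore contains both $u$ and $v$. These are the next two queries, so $u$ and $v$ get the two smallest priorities and the tree becomes split. The last two queries of the prefix touch only $u$ and $v$, so they leave it split.

\smallskip
\emph{The tree stays split.} Consider a query of some round, other than the final query $b_\ell$. Let $I$ be its range, and suppose that the tree is split. The search path consists of one or both separators, followed by nodes of $I$. It includes every separator that is an endpoint of $I$, so the windows of its nodes in $I$ are contained in $I$. On the other hand, the window of each separator on the path contains a range that is queried before $I$ is queried again:
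\begin{itemize}
\item If $I$ is $I_A$ or $I_C$, the window contains $I_B$, which is queried later in this round.
\item If $I$ is $I_B$, the window of $u$ contains $I_A$ and the window of $v$ contains $I_C$. These two ranges receive the next two queries.
\end{itemize}
So the separators on the path have strictly smaller priorities than its other nodes, and they stay on top. If only one separator is on the path, it remains the root and the other remains its child. In either case the tree is still split, and the subtrees of the other two ranges are unchanged.

\smallskip
\emph{Counting.} In the step above, the priorities of the nodes in $I$ depend only on the future queries to $I$. They compare exactly as they would if the subtree of $I$ were the whole tree and all other queries were deleted. Thus, during the rounds, the three subtrees undergo runs of $GF$ on $A$, $B$ and $C$, from some initial trees and with some tie-breaking. Visits to their nodes cost at least $g(A)+g(B)+g(C)$ in total.

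It remains to count visits to the separators. The search for $b_i$ visits both. The searches for $a_i$ and $c_i$ visit at least one each. Moreover, if the search for $a_i$ visits only $u$, then $u$ is the root and remains so, and the search for $c_i$ visits both. Each round therefore makes at least $5$ such visits.
\end{proof}

\subsection{Multiplicative Lower Bound for \emph{GF}}

Let the middle sequence repeat a single key $b$. On top of the cost of the outer sequences, $GF$ then pays at least $6$ per round. A static tree with $b$ at its root pays only $3$.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Fix an integer $L\ge1$. For $h\ge0$ we define a sequence $Y_h$ of length $\ell_h$ over $[n_h]$, and a BST $S_h$ on $[n_h]$. Let $n_0=1$, let $Y_0$ consist of $L$ queries to $1$, and let $S_0$ be a single node. Given level $h$, put $(u,b,v)=(n_h+1,\,n_h+2,\,n_h+3)$ and $n_{h+1}=2n_h+3$. With separators $u$ and $v$, let
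\[
Y_{h+1}=\merge\bigl(Y_h,\ [b,\dots,b],\ Y_h+v\bigr).
\]
The tree $S_{h+1}$ has root $b$, with $S_h$ on its left and a copy of $S_h$ shifted by $v$ on its right. The keys $u$ and $v$ are then inserted as leaves. Note that $\ell_h\ge3^hL$ and that $n_h$ does not depend on $L$.

Write $g_h=g(Y_h)$ and $s_h=\static(Y_h,S_h)$. Lemma~\ref{lem:merge} and the definition of $S_{h+1}$ give
\[
g_{h+1}\ge2g_h+6\ell_h,\qquad s_{h+1}\le2s_h+3\ell_h+5n_{h+1},
\]
where the last term pays for the prefix. Hence $2s_{h+1}-g_{h+1}\le2(2s_h-g_h)+10n_{h+1}$. Since $2s_0-g_0\le L$, it follows that $2s_h-g_h\le2^hL+K_h$ for some $K_h$ independent of $L$. As $s_h\ge\ell_h\ge3^hL$, we obtain
\[
g_h\ge\bigl(2-(2/3)^h\bigr)\,s_h-K_h.
\]
Fix $h$ with $(2/3)^h<\epsilon$, and let $L\to\infty$. Then $s_h\to\infty$ while $n_h$ and $K_h$ stay fixed. By~\eqref{eq:opt}, $OPT$ pays at most $s_h+n_h$, so $X=Y_h$ satisfies the first claim for all large $L$.

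For the second claim, suppose that $c<2$ and take $0<\epsilon<2-c$. On these sequences, $d\ge(2-\epsilon-c)\cdot\cost(OPT,X,T_0)\ge(2-\epsilon-c)\,m$, so $d$ is not $o(m)$.
\end{proof}

\subsection{Additive Lower Bound for \emph{GF}}

Now merge three copies of the same sequence. Each level of the recursion triples the number of keys. This costs $GF$ an extra $\frac53$ per query, whereas a balanced tree deepens by only about $\lg3$.

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Let $Z_0$ consist of $L\ge1$ queries to $1$. With separators $2\cdot3^h$ and $4\cdot3^h$, let
\[
Z_{h+1}=\merge\bigl(Z_h,\ Z_h+2\cdot3^h,\ Z_h+4\cdot3^h\bigr).
\]
By induction, $Z_h$ is a sequence over $[2\cdot3^h-1]$ of length $3^hL+\frac52(3^h-1)$. Lemma~\ref{lem:merge} gives $g(Z_{h+1})\ge5\cdot3^hL+3g(Z_h)$, and therefore
\begin{equation}\label{eq:ternary}
g(Z_h)\ge\tfrac53\,h\cdot3^hL.
\end{equation}
It remains to fit $h$ and $L$ to the given $n$ and $m$.

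\smallskip
\emph{Large $n$.} Suppose that $n\ge400$. Take the largest $h$ with $3^h\le n/400$, and let $L=\lfloor m/3^h\rfloor-3$. Then $Z_h$ is a sequence over $[n]$, and
\[
h\ge\log_3n-7,\qquad|Z_h|\le m,\qquad3^hL\ge m-4\cdot3^h\ge0.99\,m.
\]
Form $X$ by placing $m-|Z_h|$ arbitrary queries before $Z_h$. The bound~\eqref{eq:ternary} holds whichever tree these queries leave behind. Since $1.65/\lg3>1.04$, we get
\[
\cost(GF,X,T_0)\ge1.65\,m\,(\log_3n-7)\ge m\,(1.04\lg n-12).
\]
By~\eqref{eq:opt} with a balanced tree, $\cost(OPT,X,T_0)\le n+m(\lg n+1)\le m(\lg n+2)$. The gap is thus at least $m\,(0.04\lg n-14)$, which is at least $0.02\,m\lg n$ once $n$ exceeds an absolute constant $N$.

\smallskip
\emph{Bounded $n$.} For $3\le n\le N$ a gap of $\Omega(m)$ suffices, and the classical example $X=[2,2,1,3,1,3,\dots]$ provides it. The first query makes $2$ the root. After a query to $1$ or $3$, the next query lies only in the window of $2$, so $2$ stays the root. Hence $GF$ pays at least $2m-2$. A static tree with root $1$, right child $3$ and grandchild $2$ pays at most $6+\frac32(m-2)$. By~\eqref{eq:opt}, the gap is at least $\frac m2-n-5\ge\frac m6$, since $n\ge3$ and $m\ge8n$.

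The theorem follows with $\gamma=\min\{0.02,\ 1/(6\lg N)\}$.
\end{proof}

\section{Conclusions and Open Questions}

Both lower bounds of Sadeh and Kaplan follow from one inequality for interleaved sequences, and the additive one improves to the optimal order $m\log n$. In their additive construction the ratio between $GF$ and the static tree tends to $1$ as the gap grows, and they asked whether such a tradeoff reflects a property of $GF$. On the sequences $Z_h$ the gap is $\Theta(m\log n)$, and the ratio nevertheless stays bounded away from $1$.

Two questions suggest themselves. By~\eqref{eq:ternary}, the amortized cost of $GF$ can be $\bigl(\frac{5}{3\lg3}-o(1)\bigr)\lg n\approx1.05\lg n$ per query. What is the right leading constant in the worst case? And can the ratio between $GF$ and $OPT$ approach $2$ on sequences for which $OPT$ itself pays $\Omega(\log n)$ per query?

\begin{thebibliography}{99}

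\bibitem{Geometry}
E.~D. Demaine, D.~Harmon, J.~Iacono, D.~Kane, and M.~P\u{a}tra\c{s}cu.
The geometry of binary search trees. In \emph{SODA}, 2009.

\bibitem{Tango}
E.~D. Demaine, D.~Harmon, J.~Iacono, and M.~P\u{a}tra\c{s}cu.
Dynamic optimality---almost. \emph{SIAM Journal on Computing}, 37(1), 2007.

\bibitem{Fox}
K.~Fox.
Upper bounds for maximally greedy binary search trees. In \emph{WADS}, 2011. arXiv:1102.4884.

\bibitem{Guo}
Y.~Guo, S.~Pettie, D.~Skora, and C.~Wan.
The Greedy binary search tree is non-trivially competitive. arXiv:2608.04410, 2026.

\bibitem{Knuth}
D.~E. Knuth.
Optimum binary search trees. \emph{Acta Informatica}, 1, 1971.

\bibitem{LewUpper}
M.~Lewenstein.
Greedy BST is $O(\log\log n)$-competitive. arXiv:2611.35169, 2026.

\bibitem{LewLower}
M.~Lewenstein.
A $9/4$ lower bound for Greedy binary search trees. arXiv:2612.00368, 2026.

\bibitem{Lucas}
J.~M. Lucas.
Canonical forms for competitive binary search tree algorithms. Technical report, Rutgers University, 1988.

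\bibitem{Munro}
J.~I. Munro.
On the competitiveness of linear search. In \emph{ESA}, 2000.

\bibitem{SK}
Y.~Sadeh and H.~Kaplan.
Dynamic binary search trees: Improved lower bounds for the Greedy-Future algorithm. In \emph{STACS}, 2023. Updated version: arXiv:2301.03084.

\bibitem{Splay}
D.~D. Sleator and R.~E. Tarjan.
Self-adjusting binary search trees. \emph{Journal of the ACM}, 32(3), 1985.

\end{thebibliography}

\end{document}
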